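\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Archimedean Bump--Friedberg Zeta Integrals and Explicit Test Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70; 22E50; 33C80}

\begin{abstract}
Let $F$ be $\R$ or $\C$. For every irreducible generic representation $\pi$ of $\GL_n(F)$ and every character $\chi$ of $F^\times$, we write down one $K$-finite Whittaker function and one Schwartz function whose Bump--Friedberg integral is exactly $L(s_1,\pi)L(s_2,\pi,\wedge^2\otimes\chi)$. This solves the archimedean test vector problem for these integrals in all ranks. We also show that the $K$-finite integrals span precisely the polynomial multiples of this product. The Whittaker function is a Gaussian integral whose kernel is a product of Pfaffians and bordered determinants. Following a method of Lin and She, we evaluate its zeta integral indirectly. A growth estimate and the functional equation make the quotient by the $L$-factors a polynomial. The degree of the kernel makes this polynomial a constant, and the constant is the value of the kernel at a single critical point.
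\end{abstract}
\maketitle
\tableofcontents

\section{Notations and preliminaries}
We fix $n\ge2$, put $N=\binom n2$ and $\ii=\sqrt{-1}$, and use the following conventions.
\begin{itemize}
\item $F$ is $\R$ or $\C$, $c=[F:\R]$, and $|x|_F=|x|^c$. The character $\psi(x)=e^{2\pi\ii\operatorname{Tr}_{F/\R}x}$ determines the self-dual measure on $F$. We write $\Gamma_F(s)=c(c\pi)^{-cs/2}\Gamma(cs/2)$.

\item $G_k=\GL_k(F)$, with upper unitriangular subgroup $N_k$, positive diagonal subgroup $A_k$, and compact subgroup $K_k=O(k)$ or $U(k)$. Put $K=K_n$. The modulus character of the upper Borel subgroup is $\delta_k$, and $w_k$ is the antidiagonal permutation matrix. On $N_k$ we put $\psi(u)=\psi(\sum_j u_{j,j+1})$. Induction is normalized.

\item Compact groups have volume one, $N_k$ has the product measure, and $d^\times a=\prod_j2c\,da_j/a_j$ on $A_k$. The measure on $N_k\backslash G_k$ is $\delta_k(a)^{-1}d^\times a\,d\kappa$ in the coordinates $a\kappa$, $\kappa\in K_k$.

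\item $S_k=\diag(1,-1,1,\dots)\in G_k$ and $S=S_n$. The odd and the even basis vectors span subspaces $V_o$ and $V_e$ of the column space $F^n$. The one containing $e_n$ is called $V_*$. The coordinate projection onto $V_e$ is the $\lfloor n/2\rfloor\times n$ matrix $\varpi$.

\item $H=\GL(V_o)\times\GL(V_e)$ is the centralizer of $S$, with elements $h=(h_o,h_e)$. Put $K_H=K\cap H$. The space $(N_n\cap H)\backslash H$ has the product of the measures above.

\item A polynomial on an $F$-vector space is a polynomial in the coordinates and their conjugates. The space $\mathcal S_0$ consists of the functions $p(y)e^{-c\pi\|y\|^2}$ of a row vector $y$ with $y^t\in V_*$, where $p$ is a polynomial.
\end{itemize}

\section{Introduction}

Bump and Friedberg \cite{BF} found a zeta integral in two complex variables which represents the product of the standard and exterior square $L$-functions of $\GL_n$. To recover the completed $L$-functions from it, one needs local data whose integral is the local $L$-factor and not merely a multiple of it. Finding such data, independent of the two variables, is the test vector problem.

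Over a nonarchimedean field, the unramified integral is computed in \cite{BF}, and Matringe \cite{Mat} identified the greatest common divisor of the untwisted integrals with the expected product. Over an archimedean field, the general theory is recent. Jin, Liu and Sun \cite{JLS} proved that the integrals, twisted by any character $\chi$, are entire multiples of $L(s_1,\pi)L(s_2,\pi,\wedge^2\otimes\chi)$ and satisfy the expected functional equation. When the real parts of the exponents of $\pi$ differ by less than $1/2$, they also showed that the entire quotients have no common zero.

Archimedean test vectors have been found in special cases. Stade \cite{Stade} treated spherical representations, and Ishii \cite{Ishii} the principal series of $\GL_n(\R)$. Hirano, Ishii and Miyazaki \cite{HIM} treated all generic representations of $\GL_4(\R)$, after finding their Whittaker functions from a system of differential equations. For general $\pi$, Humphries and Jo \cite{HJ} evaluated the integral of the newform, which gives a polynomial multiple of the $L$-factors. For the Flicker and Jacquet--Shalika integrals, Jo and Yadav \cite{JY} realized the $L$-factor as a finite sum of integrals. To our knowledge, even this weaker statement was open for the Bump--Friedberg integrals. In particular, the cohomological representations of $\GL_n(\R)$ with $n\ge5$ were not covered.

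We solve the problem for all $n$, $\pi$ and $\chi$. A twist of $\chi$ by a power of $|\cdot|_F$ only shifts $s_2$. For $F=\C$, replacing $W(g)$ and $\Phi(y)$ by $W(\bar g)$ and $\Phi(\bar y)$ replaces $\pi$ and $\chi$ by their Galois conjugates and preserves the $L$-factors. We may therefore take
\[
 \chi(z)=(z/|z|)^\epsilon,\qquad
 \epsilon\in\{0,1\}\quad(F=\R),\qquad
 \epsilon\in\mathbb Z_{\ge0}\quad(F=\C).
\]
Section~\ref{sec:L} attaches to $\pi$ a dominant weight $\lambda$ and an integer $m_2$. The polynomial $P(X;x)$ defined in \eqref{eq:PR} and \eqref{eq:PC} depends only on $\lambda$ and $\epsilon$. Let $d$ be its degree in $x$, and let $P^\circ$ be its value at the explicit point \eqref{eq:base}.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible generic Casselman--Wallach representation of $\GL_n(F)$, and let $\chi$ be as above. Then $P^\circ\ne0$. With the Gaussian integral \eqref{eq:W} and the function \eqref{eq:Phi}, put
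\[
 W=\frac{2^{m_2/2}}{P^\circ}\,W_{P(\,\cdot\,;e_n)},\qquad \Phi=\Phi_d\in\mathcal S_0 .
\]
Then $W$ is a $K$-finite element of $\mathcal W(\pi,\psi)$, and
\[
 Z(s_1,s_2,W,\Phi,\chi)=L(s_1,\pi)\,L(s_2,\pi,\wedge^2\otimes\chi).
\]
The integral converges absolutely when $\Re s_1$ and $\Re s_2$ are large, and the identity extends meromorphically to $\C^2$.
\end{thm}

In particular, the nonvanishing statement of \cite{JLS} holds for every irreducible generic $\pi$. The same argument determines all the $K$-finite integrals.

\begin{thm}\label{thm:span}
As $W$ runs over the $K$-finite elements of $\mathcal W(\pi,\psi)$ and $\Phi$ over $\mathcal S_0$, the integrals $Z(s_1,s_2,W,\Phi,\chi)$ span exactly
\[
 \C[s_1,s_2]\cdot L(s_1,\pi)\,L(s_2,\pi,\wedge^2\otimes\chi).
\]
\end{thm}

The method of evaluation is due to Lin and She \cite{LS}, who used it for the Flicker integrals of cohomological representations of $\GL_n(\C)$. They iterate Jacquet's Godement sections \cite{Jac} to obtain a Gaussian integral. They bound its quotient by the $L$-factor by integrating out a scaling variable, and use the functional equation to see that the quotient is a polynomial. They then compute its limit at the minimum of a convex function. We use all of these steps, and also their description of the minimum by a nilpotent tridiagonal matrix.

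Two difficulties remain. The first is that a generic representation of $\GL_n(\R)$ need not be a principal series, so Godement sections do not apply to it directly. We realize it as a quotient of a reducible principal series. The characters are ordered so that the relevant Godement integrals still converge on an open set of parameters. This expresses every $K$-finite Whittaker function as an integral of Givental's type \cite{Giv} with a polynomial factor. As a by-product, we get a formula for the minimal $K$-type Whittaker functions of all generic representations of $\GL_n(\R)$ (Corollary~\ref{cor:min}). For earlier formulas, see \cite{CC,HIM,IM} and their references.

The second difficulty is to find the vector, which we cannot confine to the minimal $K$-type. The asymptotic analysis reduces this to invariant theory. One needs a $K_H$-semi-invariant polynomial, of a degree prescribed by the $L$-factors, that does not vanish at one point. We cut the diagram of $\lambda$ into single columns and pairs of columns, and attach a Pfaffian or a determinant to each piece. Their nonvanishing comes down to polynomial interpolation on $\{1,\dots,n\}$.

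Section~\ref{sec:L} recalls the $L$-factors and the results of \cite{JLS}. Section~\ref{sec:W} constructs the Whittaker functions. Section~\ref{sec:test} constructs the test vector and deduces both theorems from Proposition~\ref{prop:input}, which is proved in Section~\ref{sec:an}.

\section{Archimedean $L$-factors and Bump--Friedberg zeta integrals}\label{sec:L}

\subsection{Generic representations and their $L$-factors}
Every irreducible generic representation is fully induced from essentially square-integrable representations \cite{Vog}. We place it in a family $\pi_\tau$ by varying the exponents $\tau$ of the inducing data. For purely imaginary $\tau$, the representation $\pi_\tau$ is irreducible and tempered. To $\pi_\tau$ we attach characters
\[
 \xi_a(z)=(z/|z|)^{-\lambda_a}|z|_F^{\nu_a}\quad(1\le a\le n),\qquad \lambda_1\ge\dots\ge\lambda_n .
\]

For $F=\C$, the representation $\pi_\tau$ is induced from $\xi_1,\dots,\xi_n$, and $\tau=\nu$.

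For $F=\R$, it is induced from twisted discrete series $D_{k_a}|\det|^{\tau_a}$ of $G_2$, with weights $k_1\ge\dots\ge k_r\ge2$, then $n_1$ characters $\sgn|\cdot|^{\tau_a}$, and then $n_0$ characters $|\cdot|^{\tau_a}$. We put
\[
\begin{aligned}
 \lambda&=(k_1,\dots,k_r,1^{n_1},0^{n_0+r}),\\
 \nu&=\bigl(\tau_1-\tfrac{k_1-1}2,\dots,\tau_r-\tfrac{k_r-1}2,\ \tau_{r+1},\dots,\tau_{n-r},\ \tau_r+\tfrac{k_r-1}2,\dots,\tau_1+\tfrac{k_1-1}2\bigr).
\end{aligned}
\]
For $a\le r$, the representation of $G_2$ induced from $(\xi_a,\xi_{n+1-a})$ has $D_{k_a}|\det|^{\tau_a}$ as a quotient.

In both cases put $\lambda'_t=\#\{a:\lambda_a\ge t\}$ for $t\in\mathbb Z$. Define
\begin{align}
 m_1&=\sum_a|\lambda_a|,& m_2&=\sum_{a<b}|\lambda_a+\lambda_b-\epsilon|&&(F=\C),\label{eq:mC}\\
 m_1&=\sum_{t\ge1}\lambda'_t,& m_2&=\sum_{t\ge1}\bigl(\lambda'_t(n-\lambda'_t)-2\lambda'_{2t+\epsilon}\bigr)+\epsilon\,\frac{(2\lambda'_1-n)^2-n}2&&(F=\R).\label{eq:mR}
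\end{align}
Write $\mathcal L(s_1,s_2)=L(s_1,\pi)L(s_2,\pi,\wedge^2\otimes\chi)$ and
\[
 \mathcal G(s_1,s_2;\nu)=\prod_a\Gamma_F(s_1+\nu_a)\prod_{a<b}\Gamma_F(s_2+\nu_a+\nu_b).
\]

\begin{lem}\label{lem:shift}
The function $\mathcal L$ is a product of $n$ translates of $\Gamma_F(s_1)$ and $N$ translates of $\Gamma_F(s_2)$. As $\Re s_1,\Re s_2\to+\infty$ with bounded imaginary parts,
\[
 \mathcal L(s_1,s_2)/\mathcal G(s_1,s_2;\nu)\sim(s_1/2\pi)^{m_1/2}(s_2/2\pi)^{m_2/2}.
\]
For $F=\C$, this also holds when $\epsilon<0$.
\end{lem}
\begin{proof}
Stirling's formula gives $\Gamma_F(s+a/c)/\Gamma_F(s)\sim(s/2\pi)^{a/2}$. For $F=\C$, the factors of $\mathcal L$ are $\Gamma_\C(s_1+\nu_a+|\lambda_a|/2)$ and $\Gamma_\C(s_2+\nu_a+\nu_b+|\lambda_a+\lambda_b-\epsilon|/2)$, and the claim follows.

Let $F=\R$, and use $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. Call $\sum a_j$ the shift of $\prod\Gamma_\R(s+a_j)$. The exponents $\tau$ contribute equally to the shifts of $\mathcal L$ and $\mathcal G$, so take $\tau=0$. The shifts of $\mathcal G$ are then zero. The parameter $\phi_k$ of $D_k$ satisfies $\phi_k\otimes\sgn\simeq\phi_k$ and $\wedge^2\phi_k=\sgn^k$. The $L$-factors of $1$, $\sgn$, $\phi_k$ and $\phi_k\otimes\phi_l$ have shifts $0$, $1$, $k$ and $2\max(k,l)$. This gives $m_1$.

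Now compare the shift of $\wedge^2\otimes\chi$ with $\sum_{a<b}(\lambda_a-\lambda_b)=\sum_{t\ge1}\lambda'_t(n-\lambda'_t)$. Two distinct inducing blocks contribute equally to both, with one exception. When $\epsilon=1$, the pairs of characters contribute $\binom{n_0}2+\binom{n_1}2$ to the shift instead of $n_0n_1$. A block $D_k$ by itself contributes $k$ to the sum and $k-2\lfloor(k-\epsilon)/2\rfloor-\epsilon$ to the shift. Finally $\sum_a\lfloor(k_a-\epsilon)/2\rfloor=\sum_{t\ge1}\lambda'_{2t+\epsilon}$ and $n_1-n_0=2\lambda'_1-n$. This gives $m_2$.
\end{proof}

\subsection{The Bump--Friedberg integrals}
Put $\theta=1/2$ for even $n$ and $\theta=0$ for odd $n$. For $W\in\mathcal W(\pi,\psi^{\pm1})$ and a Schwartz function $\Phi$, define
\[
 Z(s_1,s_2,W,\Phi,\chi)=\int_{(N_n\cap H)\backslash H}W(h)\Phi(e_n^th)\chi(\det h_e)\,|\det h_o|_F^{s_1-\theta}|\det h_e|_F^{s_2-s_1+\theta}\,dh .
\]
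The Iwasawa decomposition of $H$ turns this into
\begin{equation}\label{eq:Iw}
 \int_{A_n}\int_{K_H}W(a\kappa)\Phi(e_n^ta\kappa)\chi(\det\kappa_e)\,d\kappa\ \delta_n(a)^{-1/2}\prod_{j\text{ odd}}|a_j|_F^{s_1}\prod_{j\text{ even}}|a_j|_F^{s_2-s_1}\,d^\times a .
\end{equation}
Put $Z^\circ=Z/\mathcal L$ and $\widetilde W(g)=W(w_n\,{}^tg^{-1})\in\mathcal W(\pi^\vee,\psi^{-1})$. Let $\widehat\Phi$ be the Fourier transform for $\psi$ if $n$ is even, and for $\psi^{-1}$ if $n$ is odd. It preserves $\mathcal S_0$.

\begin{thm}[Jin--Liu--Sun {\cite[Theorem~1.1, Propositions~2.2 and~2.4]{JLS}}]\label{thm:JLS}
Let $\pi$ be irreducible and generic, and let $W\in\mathcal W(\pi,\psi)$.
\begin{enumerate}[(i)]
\item The integral converges absolutely for large $\Re s_1,\Re s_2$, and $Z^\circ$ extends to an entire function on $\C^2$.
\item If $\pi$ is tempered and $\chi$ is unitary, the integral converges for $\Re s_1,\Re s_2>0$. It is bounded on products of closed vertical strips in this region.
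\item With $\omega_\pi$ the central character,
\[
 Z^\circ(1-s_1,1-s_2,\widetilde W,\widehat\Phi,\chi^{-1})=\omega_\pi(-1)^n\varepsilon(s_1,\pi,\psi)\,\varepsilon(s_2,\pi,\wedge^2\otimes\chi,\psi)\,Z^\circ(s_1,s_2,W,\Phi,\chi).
\]
\end{enumerate}
\end{thm}
For our choice of $\psi$, both $\varepsilon$-factors are nonzero constants.

\section{Whittaker functions attached to polynomial kernels}\label{sec:W}

\subsection{The Gaussian integral}
Let $X=(X_1,\dots,X_{n-1})$, where $X_k$ is a $(k+1)\times k$ matrix over $F$. Put
\[
 Y_k=X_{n-1}X_{n-2}\cdots X_k\quad(1\le k<n),\qquad Y_n=1_n,\qquad \Xi=X_{n-1}\bar X_{n-1}^{\,t}.
\]
Thus $Y_k$ is an $n\times k$ matrix; $Y_0$ is the empty matrix. The maximal minors of $Y_k$ have degree $k(n-k)$ in $X$.

Let $\mathcal P_\lambda$ be the span of the products of $\lambda_k-\lambda_{k+1}$ maximal minors of $Y_k$, for each $1\le k<n$, and of any number of entries of $\Xi$. We call its elements \emph{kernels}. For a polynomial $P(X)$, put $\varphi_P(X)=P(X)\exp(-c\pi\sum_k\|X_k\|^2)$ and
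\begin{multline}\label{eq:W}
 W_P(g)=\xi_n(\det g)|\det g|_F^{-(n-1)/2}\int_{\prod_{k<n}N_k\backslash G_k}\left(\int_{N_2\times\dots\times N_n}\varphi_P(X)\prod_{k=2}^n\psi(u_k)\,du_k\right)\\
 \cdot\prod_{k<n}\frac{\xi_k}{\xi_{k+1}}(\det h_k)\,|\det h_k|_F\,dh_k .
\end{multline}
Here $h_n=g$ and $X_k=h_{k+1}^{-1}u_{k+1}\binom0{1_k}h_k$. Directly from the definition,
\begin{equation}\label{eq:Kequiv}
 W_P(g\kappa)=(\det\kappa)^{-\lambda_n}W_{P(\kappa^{-1}\cdot)}(g)\qquad(\kappa\in K),
\end{equation}
where $\kappa^{-1}$ acts on $X$ by left multiplication on $X_{n-1}$.

Let $\mathbf a=(a^{(1)},\dots,a^{(n)})\in A_1\times\dots\times A_n$, with $\det a^{(0)}=1$ by convention. For $j\le k<n$ put
\[
 D^{(k)}_j=a^{(k+1)}_j/a^{(k)}_j,\qquad E^{(k)}_j=a^{(k)}_j/a^{(k+1)}_{j+1}.
\]
Let $C_k$ be the $(k+1)\times k$ matrix with $(C_k)_{jj}=\ii D^{(k)}_j$, $(C_k)_{j+1,j}=E^{(k)}_j$, and zeros elsewhere. Write $P(C)$ for the result of substituting $C_k$ for both $X_k$ and $\bar X_k$ in $P$.

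\begin{lem}\label{lem:torus}
The iterated integral \eqref{eq:W} converges and is entire in $\nu$. For $P\in\mathcal P_\lambda$ and $a=a^{(n)}\in A_n$,
\begin{equation}\label{eq:torus}
 W_P(a)=\delta_n(a)^{1/2}\int P^\natural\,e^{-c\pi\sum_{j\le k<n}((D_j^{(k)})^2+(E_j^{(k)})^2)}\prod_{k=1}^n\left|\frac{\det a^{(k)}}{\det a^{(k-1)}}\right|_F^{\nu_k}\prod_{k<n}d^\times a^{(k)} .
\end{equation}
Here $P^\natural$ is a polynomial in the $D^{(k)}_j$ and $E^{(k)}_j$ that does not depend on $\nu$. If $P$ is homogeneous of degree $m$, then $P^\natural-P(C)$ has degree less than $m$.
\end{lem}
\begin{proof}
Write $h_k=a^{(k)}\kappa_k$. The element $\kappa_k$ replaces $X_k$ by $X_k\kappa_k$ and $X_{k-1}$ by $\kappa_k^{-1}X_{k-1}$. This multiplies $P\in\mathcal P_\lambda$ by $(\det\kappa_k)^{\lambda_k-\lambda_{k+1}}$, which cancels against $\xi_k/\xi_{k+1}$. So we may take $\kappa_k=1$.

Then $X_k$ has the entries $E^{(k)}_j$ on its subdiagonal and zeros below them. Its entries $(X_k)_{ij}$ with $i\le j$ are free coordinates on $N_{k+1}$, and
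\[
 du_{k+1}=\prod_{i\le j\le k}|a^{(k+1)}_i/a^{(k)}_j|_F\,d(X_k)_{ij},\qquad \psi(u_{k+1})=\prod_j\psi\bigl(D^{(k)}_j(X_k)_{jj}\bigr).
\]
For a polynomial $p$ and real $D$, completing the square gives
\[
 \int_Fp(z,\bar z)e^{-c\pi|z|^2}\psi(Dz)\,dz=e^{-c\pi D^2}\int_Fp(z+\ii D,\bar z+\ii D)e^{-c\pi|z|^2}dz .
\]
So the inner integral produces the exponential in \eqref{eq:torus} times $P^\natural$, where $P^\natural$ is the mean of $P$ under $X_k\mapsto C_k+Z_k$, $\bar X_k\mapsto C_k+\bar Z_k$. Here $Z_k$ is upper triangular, and its entries are independent with density $e^{-c\pi|z|^2}$. The statement on degrees follows.

Split the factor $|\det h_k|_F$ as $|\det h_k|_F^{(k+1)/2}|\det h_k|_F^{-(k-1)/2}$. The Jacobian above, multiplied by $|\det a^{(k+1)}|_F^{-k/2}|\det a^{(k)}|_F^{(k+1)/2}\delta_k(a^{(k)})^{-1}$, equals $\delta_{k+1}(a^{(k+1)})^{1/2}\delta_k(a^{(k)})^{-1/2}$. These factors telescope, which gives \eqref{eq:torus}.

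For fixed $a^{(n)}$, each $a^{(k)}_j$ is a constant times a product of $E$'s, and its inverse is a constant times a product of $D$'s. So the exponential decays faster than any power of these variables. This proves convergence and holomorphy. The same argument applies to any polynomial $P$, uniformly in the $\kappa_k$.
\end{proof}

\subsection{Godement sections}
We use three standard facts about representations induced from essentially square-integrable data \cite[Chapter~15]{Wal}, \cite{Jac}. The space of continuous Whittaker functionals is one-dimensional. It is spanned by the Jacquet integral $f\mapsto W_f(1)$. For $f$ fixed in the compact model, $W_f(g)$ is entire in the exponents.

\begin{prop}\label{prop:model}
If $\pi_\tau$ is irreducible and $P\in\mathcal P_\lambda$, then $W_P$ is a $K$-finite element of $\mathcal W(\pi_\tau,\psi)$.
\end{prop}
\begin{proof}
By \eqref{eq:Kequiv}, $W_P$ is $K$-finite, with types in a finite set $\Sigma$ that does not depend on $\tau$. Let $I(\xi)$ be the principal series induced from $\xi_1,\dots,\xi_n$, and for the moment let $\nu\in\C^n$ be arbitrary. Consider the iterated Godement section
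\[
 f_P(g)=\xi_n(\det g)|\det g|_F^{-(n-1)/2}\int_{\prod_{k<n}G_k}\varphi_P(X')\prod_{k<n}\frac{\xi_k}{\xi_{k+1}}(\det h_k)|\det h_k|_F\,dh_k,
\]
where $X'_k=h_{k+1}^{-1}\binom{1_k}0h_k$ and $h_n=g$.

In the chamber $\Re\nu_1>\dots>\Re\nu_n$, we have $f_P\in I(\xi)$, and its Jacquet integral is a fixed nonzero multiple of $W_P$. This is Jacquet's unfolding \cite[\S\S7.1--7.2]{Jac}, applied $n-1$ times after writing $\varphi_P$ as a sum of products of functions of one $X_k$. In our conventions (compare \cite[Section~5]{LS}), one step goes as follows. Write the variable of the Jacquet integral on $G_{k+1}$ as $q=\left(\begin{smallmatrix}1&z\\0&y\end{smallmatrix}\right)$, and substitute $h_k=w_kyh$. Then $q^{-1}w_{k+1}\binom{1_k}0h_k=\binom{-z}{1_k}h$. The integral over $y$ is the Jacquet integral on $G_k$. The integrals over $z$ and over $N_k\subset G_k$ combine to the integral over $u_{k+1}$ in \eqref{eq:W}.

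The section converges on a larger set. Indeed $Y_k(X')=g^{-1}\binom{h_k}0$, so every maximal minor of $Y_k$ is $\det h_k$ times a function of $g$. The entries of $\Xi$ are absorbed by half of the Gaussian. Hence $f_P$ is dominated by the Godement section of a Gaussian for the unramified exponents $\mu_a=\Re\nu_a+\lambda_a/c$. By the Iwasawa decomposition, the integral over $G_k$ in that section is a constant times $\prod_{a\le k}\Gamma_F(1+\mu_a-\mu_{k+1})$. Therefore $f_P$ is a holomorphic family of $K$-finite sections on the convex set
\[
 \Omega=\{\nu:\mu_a-\mu_b>-1\text{ for all }a<b\}.
\]
This set contains the chamber. By continuation, $W_P$ is a Whittaker function of $I(\xi)$ for every $\nu\in\Omega$.

The set of $\tau$ with $\nu(\tau)\in\Omega$ is open. It is clearly nonempty for $F=\C$. For $F=\R$, take $\tau_a=-k_a/2$ for the discrete series, $\tau_a=-1$ for the sign characters, and $\tau_a=0$ for the others. Then
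\[
 \mu=(\tfrac12,\dots,\tfrac12,0,\dots,0,-\tfrac12,\dots,-\tfrac12),
\]
so $\nu(\tau)\in\Omega$.

Take $\tau$ in this open set, with $\tau_a-\tau_b\notin\frac12\mathbb Z$ for $a\ne b$. We claim that $I(\xi)$ surjects onto $\pi_\tau$. For $F=\C$, they are equal. For $F=\R$, exchanging two adjacent characters whose exponents differ by a non-integer does not change the isomorphism class of $I(\xi)$. By such exchanges we can move $\xi_{n+1-a}$ to the place just after $\xi_a$, for each $a\le r$. Induction in stages then gives the surjection. By uniqueness of the Whittaker functional on $I(\xi)$, it factors through $\pi_\tau$. Thus $W_P$ is a Whittaker function of $\pi_\tau$.

Let $f_1,\dots,f_h$ be a basis of the $\Sigma$-isotypic part of the compact model of $\pi_\tau$. Form the determinant of the values of $W_P,W_{f_1},\dots,W_{f_h}$ at any $h+1$ points of $G_n$. It is entire in $\tau$ and vanishes on a dense subset of an open set, so it vanishes identically. When $\pi_\tau$ is irreducible, the $W_{f_i}$ are linearly independent. Hence $W_P$ lies in their span.
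\end{proof}

\section{Test vectors for the Bump--Friedberg integrals}\label{sec:test}

\subsection{Elementary kernels}
In this subsection $Y_0,\dots,Y_n$, $\Xi$, a column $x$ and a row $x^*$ are independent variables. The \emph{weight} of a monomial counts entries of $\Xi$ twice, entries of $x$ and $x^*$ once, and entries of the $Y_k$ not at all. An element $\kappa\in K_H$ acts by
\begin{equation}\label{eq:action}
 (Y_k,\Xi,x,x^*)\longmapsto(\kappa^{-1}Y_k,\ \kappa^{-1}\Xi\kappa,\ \kappa^{-1}x,\ x^*\kappa).
\end{equation}
Let $\mathcal K_q$ be the matrix with columns $x,\Xi x,\dots,\Xi^{q-1}x$, and $\mathcal R_q$ the matrix with rows $x^*,x^*\Xi,\dots,x^*\Xi^{q-1}$.

For $F=\R$, so that $\Xi$ is symmetric, and for $0\le j\le i\le n$, put
\[
 \Pi_{i,j}=\Pf\begin{pmatrix}\frac12Y_i^t(S\Xi-\Xi S)Y_i&B\\-B^t&0\end{pmatrix},\qquad
 B=\begin{cases}Y_i^tSY_j,&i-j\text{ even},\\ Y_i^t(SY_j,\ x),&i-j\text{ odd}.\end{cases}
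\]
For $i,j\ge0$ with $i+j\le n$, and $l=i-j$, put
\[
 \Delta_{i,j}=\det\begin{pmatrix}Y_{n-j}&SY_i\\0&\mathcal R_lY_i\end{pmatrix}\quad(l\ge0),\qquad
 \Delta_{i,j}=\det(Y_{n-j},\ \mathcal K_{-l},\ SY_i)\quad(l<0).
\]
In the same range, with $Y'=(Y_{n-j},\mathcal K_{-l-1})$ when $l<0$, put
\[
 \Delta''_{i,j}=\det\begin{pmatrix}\varpi Y_{n-j}&0\\ \varpi\Xi Y_{n-j}&\varpi Y_i\\0&\mathcal R_lY_i\\x^*Y_{n-j}&0\end{pmatrix}\quad(l\ge0),\qquad
 \Delta''_{i,j}=\det\begin{pmatrix}\varpi Y'&0&0\\ \varpi\Xi Y'&\varpi Y_i&\varpi x\end{pmatrix}\quad(l<0).
\]
The last row of the first matrix is omitted when $n$ is even. The last column of the second is omitted when $n$ is odd. Finally, for $0\le i\le n$ and $l=2i-n$, put
\[
 \Delta'_i=\det\begin{pmatrix}\varpi Y_i\\x^*\Xi^{l-1}Y_i\\x^*\Xi^{l-3}Y_i\\ \vdots\end{pmatrix}\quad(l\ge0),\qquad
 \Delta'_i=\det\varpi(Y_i,\ \Xi^{-l-2}x,\ \Xi^{-l-4}x,\dots)\quad(l<0),
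\]
where the exponents run over the nonnegative terms of the indicated sequences. All these matrices are square. Empty determinants and Pfaffians are $1$.

\begin{lem}\label{lem:elem}
Each elementary kernel is linear in the maximal minors of each matrix listed for it below. It is homogeneous in $(x,x^*)$, has the stated weight, and is multiplied by the stated factor under \eqref{eq:action}.
\[
\begin{array}{c|c|c|c}
 \text{kernel}&\text{matrices}&\text{weight}&\text{factor}\\\hline
 \Pi_{i,j}&Y_i,\ Y_j&i-j&1\\
 \Delta_{i,j}&Y_i,\ Y_{n-j}&(i-j)^2&(\det\kappa)^{-1}\\
 \Delta'_i&Y_i&(2i-n)(2i-n+1)/2&(\det\kappa_e)^{-1}\\
 \Delta''_{i,j}&Y_i,\ Y_{n-j}&(i-j)^2+n-2j&(\det\kappa_e)^{-2}
\end{array}
\]
\end{lem}
\begin{proof}
Regard the two listed matrices as independent even when their indices agree. Multiplying one of them on the right by a square matrix multiplies the kernel by its determinant. This gives the linearity. The factors follow from $S\kappa=\kappa S$ and $\varpi\kappa=\kappa_e\varpi$. Each row or column involving $x$ or $x^*$ is linear in it, which gives the homogeneity.

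Every term of $\Pi_{i,j}$ has $\lfloor(i-j)/2\rfloor$ factors from the upper left block. For $\Delta$ and $\Delta'$, add the weights $2a+1$ of the vectors $\Xi^ax$ or $x^*\Xi^a$.

For $\Delta''$, the weight of each nonzero entry is a row weight plus a column weight, as follows. The two blocks of rows involving $\varpi$ have weights $0$ and $2$, the row $x^*\Xi^aY_i$ has weight $2a+3$, and the optional row has weight $1$. The columns coming from $Y_{n-j}$, $\Xi^ax$ and $Y_i$ have weights $0$, $2a+1$ and $-2$, and the optional column has weight $-1$. In all cases the total is $n-2i+l^2+2l=l^2+n-2j$.
\end{proof}

\subsection{The base point}
Let $t_0,\dots,t_{n-1}$ be the real orthonormal polynomials for the counting measure on $\{1,\dots,n\}$, where $t_a$ has degree $a$ and leading coefficient of sign $(-1)^a$. Define the orthogonal matrix $U$ by $U_{n-a,p}=t_a(p)$. Put
\[
 \Theta_k=\diag\bigl(1,-\ii,\dots,(-\ii)^{k-1}\bigr),\qquad M=\Theta_nU,\qquad \gamma_k=2^{k(n-k)/2}\,\ii^{\,k(n-k)+k(k-1)/2}.
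\]
Let $T$ be the $n\times n$ matrix with ones above the diagonal and zeros elsewhere. Let $Y_k^\circ$ consist of the first $k$ columns of $M$, with the first column multiplied by $\gamma_k$. The \emph{base point} is
\begin{equation}\label{eq:base}
 Y_k=Y_k^\circ,\qquad \Xi=2MTM^{-1},\qquad x=\sqrt n\,e_n,\qquad x^*=\sqrt n\,e_n^t .
\end{equation}
We will see in Section~\ref{ss:min} that $\det Y^\circ_n=1$ and that this $\Xi$ is symmetric.

\begin{prop}\label{prop:nonzero}
No elementary kernel vanishes at the base point.
\end{prop}
\begin{proof}
Use the columns of $M$ as a basis, and regard vectors as functions of $p\in\{1,\dots,n\}$. Then $Y_k$ spans the space $\mathcal F_k$ of functions supported on $[1,k]$, and $\Xi=2T$. The vectors $x$ and $x^*$ are nonzero multiples of the constant function $\one$ and of $\one^t$. Since $t_a(n+1-p)=(-1)^at_a(p)$, we have
\[
 (Sy)(p)=(-1)^{n-1}y(n+1-p),\qquad ST=T^tS .
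\]
Moreover $(T^a\one)(p)=\binom{n-p}a$ and $(\one^tT^a)(p)=\binom{p-1}a$. So $\mathcal K_q$ spans the polynomials of degree less than $q$, and $\mathcal R_qy=0$ says that $y$ is orthogonal to them. A function supported on $q$ points with this property is zero. Also $\varpi y=0$ means $y=Sy$. In each determinant we show that a null vector is zero. Throughout, $y\in\mathcal F_i$.

\emph{The kernel $\Delta_{i,j}$.} Let $l\ge0$, and suppose that $y'+Sy=0$ and $\mathcal R_ly=0$, with $y'\in\mathcal F_{n-j}$. Then $y$ vanishes on $[1,j]$, so it is supported on $l$ points. Thus $y=y'=0$. Let $l<0$, and suppose that $y'+f+Sy=0$ with $\deg f<-l$. Then $f$ vanishes at the $-l$ points of $[n-j+1,n-i]$, so $f=0$. The supports of $y'$ and $Sy$ are disjoint, so both vanish.

\emph{The kernel $\Delta'_i$.} Put $z=p-(n+1)/2$. Let $l\ge0$. If $y=Sy$, then $y$ is supported on the middle $l$ points and is orthogonal to $z^a$ for $a\equiv n\pmod 2$. The remaining rows make it orthogonal to polynomials of degrees $l-1,l-3,\dots$, and $l\equiv n\pmod2$. So $y$ is orthogonal to all polynomials of degree less than $l$, and $y=0$.

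Let $l<0$, and suppose that $(1-S)(y+f)=0$, where $f$ is a combination of the $T^a\one$ with $a\equiv n\pmod 2$ and $a\le-l-2$. The polynomial $(1-S)f=f(z)+(-1)^nf(-z)$ has the same degree as $f$ and vanishes at the middle $-l$ points. So $f=0$. Then $y=Sy$, and $i<n/2$ forces $y=0$.

\emph{The kernel $\Delta''_{i,j}$.} A null vector gives $y'=Sy'$ and $(1-S)(2Ty'+y+b\one)=0$, where $b=0$ unless the optional column is present. Since $T+T^t=\one\one^t-1$,
\begin{equation}\label{eq:null}
 2(2T+1)y'+(1-S)y=2(\one^ty')\one-b(1-S)\one .
\end{equation}
Let $l\ge0$, so that $y'\in\mathcal F_{n-j}$. We have $\one^ty'=0$, by parity if $n$ is even and by the optional row if $n$ is odd. So \eqref{eq:null} gives $Sy\in\mathcal F_{n-j}$. As before, $\mathcal R_ly=0$ forces $y=0$. Then $y'=0$, because $2T+1$ is invertible.

Let $l=-q<0$, so that $y'\in f+\mathcal F_{n-j}$ with $\deg f<q-1$. On $I=[i+1,n-i]$ we have $(1-S)y=0$, so $(2T+1)y'$ is constant there. Taking differences gives $y'(p)+y'(p+1)=0$ for $p,p+1\in I$. On the $q$ points of $[n-j+1,n-i]\subset I$ we have $y'=f$. The $(q-1)$-st difference of $f$ over these points is zero, and it also equals $\pm2^{q-1}f(n-i)$. Hence $f$ vanishes at all $q$ points, and $f=0$. Now $y'$ vanishes on $I$, on the last $j$ points, and by symmetry on the first $j$ points. So $y'=0$. Restricting \eqref{eq:null} to $I$ gives $b=0$. Then $y=Sy$, and $i<n/2$ forces $y=0$.

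\emph{The kernel $\Pi_{i,j}$.} Since $\Theta_n^2=S$, we have $M^tSM=1_n$. As $\Xi$ is symmetric, it follows that $\frac12M^t(S\Xi-\Xi S)M=T-T^t$. Also $M^tx$ is a nonzero multiple of $\one$. So, up to scalars, the first $j$ columns of $B$ are the first $j$ standard basis vectors. Expanding along them leaves the Pfaffian of a skew matrix of even size with all entries above the diagonal equal to $1$. That Pfaffian is $1$.
\end{proof}

\subsection{The test vector and reduction to a Mellin transform}
Now let $Y_k$ and $\Xi$ be the functions of $X$ from Section~\ref{sec:W}, let $x\in V_*$, and let $x^*=\bar x^t$. For $F=\R$ define
\begin{equation}\label{eq:PR}
 P(X;x)=(\Delta'_{\lambda'_1})^\epsilon\prod_{t\ge1}\Pi_{\lambda'_{2t-1+\epsilon},\,\lambda'_{2t+\epsilon}}.
\end{equation}
For $F=\C$ put $i_t=\lambda'_t$ and $j_t=n-\lambda'_{\epsilon+1-t}$, and define
\begin{equation}\label{eq:PC}
 P(X;x)=\Delta'_{\lambda'_{(\epsilon+1)/2}}\prod_{(\epsilon+1)/2<t\le\epsilon}\Delta''_{i_t,j_t}\ \prod_{t>\epsilon}\Delta_{i_t,j_t},
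\end{equation}
where the first factor is omitted for even $\epsilon$. Almost all factors are $1$. Let $P^\circ$ be the product of the values of the factors at \eqref{eq:base}. It is nonzero by Proposition~\ref{prop:nonzero}.

\begin{lem}\label{lem:P}
For each $x$, the polynomial $P(\,\cdot\,;x)$ lies in $\mathcal P_\lambda$. As a polynomial in $(X,x)$, $P$ is homogeneous of degree $m_1+m_2$. For $\kappa\in K_H$,
\begin{equation}\label{eq:Pequiv}
 P(\kappa^{-1}X;\kappa^{-1}x)=(\det\kappa)^{\lambda_n}(\det\kappa_e)^{-\epsilon}P(X;x).
\end{equation}
\end{lem}
\begin{proof}
The factors use the matrix $Y_{\lambda'_t}$ once for each $t$, where $t\ge1$ if $F=\R$ and $t\in\mathbb Z$ if $F=\C$. For $1\le k<n$, we have $\lambda'_t=k$ for exactly $\lambda_k-\lambda_{k+1}$ values of $t$. This proves the first claim.

The degree of a factor is its weight plus $k(n-k)$ for each $Y_k$ that it uses. For $F=\R$, adding these degrees gives $m_1+m_2$ by \eqref{eq:mR}. For $F=\C$, write $[\,\cdot\,]$ for an indicator. Then
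\[
 \lambda_a-\tfrac\epsilon2=[\epsilon\text{ odd}]\Bigl([\lambda_a\ge\tfrac{\epsilon+1}2]-\tfrac12\Bigr)+\sum_{t>(\epsilon+1)/2}\bigl([\lambda_a\ge t]-[\lambda_a\le\epsilon-t]\bigr).
\]
Each summand is an odd nondecreasing function of $\lambda_a-\epsilon/2$. So there is no cancellation between different summands of $\lambda_a+\lambda_b-\epsilon$. Also $m_1=\sum_{t\ge1}\lambda'_t+\sum_{t\le0}(n-\lambda'_t)$. Thus $(m_1,m_2)$ is a sum of contributions from the factors:
\[
\begin{array}{c|c|c}
 &m_1&m_2\\\hline
 \Delta_{i,j}&i+j&(n-1)(i+j)-2ij\\
 \Delta''_{i,j}&i+n-j&(n-1)(i+j)-2ij\\
 \Delta'_i&i&\binom i2+\binom{n-i}2
\end{array}
\]
By Lemma~\ref{lem:elem}, the sum of each row is the degree of that factor.

For \eqref{eq:Pequiv}, note that \eqref{eq:action} moves $Y_n$, whereas $X\mapsto\kappa^{-1}X$ does not. So we must multiply the factors in Lemma~\ref{lem:elem} by $\det\kappa$ for each occurrence of $Y_n$. For $F=\R$ there are $\lambda_n$ occurrences. For $F=\C$, stop the last product in \eqref{eq:PC} at a large $t_0$. It then has $t_0-\epsilon$ factors, and $Y_n$ occurs $\lambda_n+t_0-\epsilon$ times in $P$. Both counts give \eqref{eq:Pequiv}.
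\end{proof}

Let $d$ be the degree of $P$ in $x$. Choose a basis $(p_\alpha)$ of the homogeneous polynomials of degree $d$ on $V_*$ that is orthonormal for the probability measure on the unit sphere. Put
\begin{equation}\label{eq:Phi}
 \Phi_d(y)=\sum_\alpha p_\alpha(e_n)\overline{p_\alpha(y^t)}\ e^{-c\pi\|y\|^2}.
\end{equation}

We call the $D^{(k)}_j$, the $E^{(k)}_j$ and $a^{(n)}_n$ the \emph{entries} of $\mathbf a$, and write $\mathcal V$ for the sum of their squares. For a polynomial $R$ in the entries, define
\begin{equation}\label{eq:I}
 I_R(s_1,s_2)=\int R\,e^{-c\pi\mathcal V}\prod_{k=1}^n\left|\frac{\det a^{(k)}}{\det a^{(k-1)}}\right|_F^{\nu_k}\prod_{j\text{ odd}}|a^{(n)}_j|_F^{s_1}\prod_{j\text{ even}}|a^{(n)}_j|_F^{s_2-s_1}\prod_{k=1}^nd^\times a^{(k)} .
\end{equation}

\begin{lem}\label{lem:reduce}
Let $\Re s_1,\Re s_2$ be large. For $P'\in\mathcal P_\lambda$, $\Phi\in\mathcal S_0$ and any $\epsilon$, there is a polynomial $R$, independent of $\tau$, with $Z(s_1,s_2,W_{P'},\Phi,\chi)=I_R(s_1,s_2)$. For $P'=P(\,\cdot\,;e_n)$ and $\Phi=\Phi_d$, we may take
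\[
 R=P(C;a^{(n)}_ne_n)+(\text{terms of degree less than }m_1+m_2).
\]
\end{lem}
\begin{proof}
By \eqref{eq:Kequiv}, the integral over $K_H$ in \eqref{eq:Iw} is a finite sum of terms $a_n^je^{-c\pi a_n^2}W_{P''}(a)$ with $P''\in\mathcal P_\lambda$. Insert \eqref{eq:torus}. Fubini's theorem applies by Proposition~\ref{prop:input}(1) below.

For the test vector, \eqref{eq:Kequiv} and \eqref{eq:Pequiv} give
\[
 W_{P(\cdot;e_n)}(a\kappa)\chi(\det\kappa_e)=W_{P(\cdot;\kappa e_n)}(a).
\]
On the unit sphere, the reproducing kernel $\sum_\alpha p_\alpha(e_n)\overline{p_\alpha(z)}$ depends only on the last coordinate of $z$. This coordinate is the same for $z=\kappa^te_n$ and for $z=\kappa e_n$. Hence the integral over $K_H$ equals
\[
 a_n^de^{-c\pi a_n^2}W_{P(\cdot;e_n)}(a)=e^{-c\pi a_n^2}W_{P(\cdot;a_ne_n)}(a).
\]
Now apply Lemmas~\ref{lem:torus} and~\ref{lem:P}.
\end{proof}

\begin{remark}
Take $F=\R$, $n=2$, $\pi=D_2$ and $\chi=1$. Then $\nu=(-\frac12,\frac12)$ and $m_2=0$. With $X_1=(z_1,z_2)^t$, we find $P=z_1^2-z_2^2$ and $P^\circ=-2$. The polynomial $R/P^\circ$ is $\frac12(D^2+E^2-\frac1{2\pi})$, and
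\[
 I_{R/P^\circ}=\frac{s_1-\frac12}{2\pi}\,\Gamma_\R(s_1-\tfrac12)\Gamma_\R(s_1+\tfrac12)\Gamma_\R(s_2)=\Gamma_\C(s_1+\tfrac12)\Gamma_\R(s_2).
\]
The lower order term of $R$ is what removes the pole at $s_1=\frac12$. In general we never compute these terms, because the functional equation accounts for them.
\end{remark}

\subsection{Evaluation by the functional equation}
Fix $\alpha,\beta>0$ and $b\in\C^2$, and write $\mathbf s(s)=(\alpha s+b_1,\beta s+b_2)$.

\begin{prop}\label{prop:input}
Let $R$ be a polynomial in the entries, of degree at most $m$, and let $R_m$ be its homogeneous part of degree $m$.
\begin{enumerate}[(1)]
\item The integral $I_R$ converges absolutely and is holomorphic in $(s_1,s_2,\nu)$ on the region where all $\Re(s_1+\nu_a)$ and all $\Re(s_2+\nu_a+\nu_{a'})$, $a<a'$, are positive. There $I_1=\mathcal G$.
\item There are constants $\sigma_0,C,\rho\ge0$ such that $|I_R(\mathbf s(s))/\mathcal L(\mathbf s(s))|\le C(1+|s|)^\rho$ for $\Re s\ge\sigma_0$.
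\item There is a point $\mathbf a_*$, depending only on $n,\alpha,\beta$, such that
\[
 I_R(\mathbf s(s))/I_1(\mathbf s(s))=(s/2\pi)^{m/2}\bigl(R_m(\mathbf a_*)+o(1)\bigr)\qquad(s\to+\infty).
\]
\item Let $(\alpha,\beta)=(1,2)$. At $\mathbf a_*$ we have $a^{(n)}_n=\sqrt n$ and $\Xi(C)=2MTM^{-1}$, and $Y_k(C)$ has the same maximal minors as $Y^\circ_k$ for $1\le k\le n$.
\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sec:an}, which uses nothing from the rest of this subsection.

\begin{lem}\label{lem:all}
Every $K$-finite element of $\mathcal W(\pi,\psi)$ is of the form $W_{P'}$ with $P'\in\mathcal P_\lambda$.
\end{lem}
\begin{proof}
The Lie algebra of $G_n$ acts on $W_{P'}$ by scalars and by differentiating $\varphi_{P'}$ along $X_{n-1}\mapsto g^{-1}X_{n-1}$. This preserves the span of the maximal minors of each $Y_k$ and the span of the entries of $\Xi$. It multiplies the Gaussian by a linear form in $\Xi$. So, by Proposition~\ref{prop:model}, the $W_{P'}$ form a $(\mathfrak g,K)$-submodule of an irreducible module. It remains to see that this submodule is nonzero.

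Let $P_0\in\mathcal P_\lambda$ be the product of minors taken from the top rows of the $Y_k$. Then $P_0(C)$ is a nonzero multiple of a monomial in the $D^{(k)}_j$, so it does not vanish at $\mathbf a_*$. By Proposition~\ref{prop:input}(3), $I_{P_0^\natural}\ne0$. This is an integral transform of $W_{P_0}|_{A_n}$, so $W_{P_0}\ne0$.
\end{proof}

\begin{cor}\label{cor:min}
Let $F=\R$. As $P'$ runs over the kernels that do not involve $\Xi$, the functions \eqref{eq:torus} are the Whittaker functions of the minimal $O(n)$-type of $\pi$, which is the type with Young diagram $\lambda$.
\end{cor}
\begin{proof}
After the twist in \eqref{eq:Kequiv}, these kernels form the Schur module of shape $\lambda$. Its restriction to $O(n)$ is the irreducible module of traceless tensors of shape $\lambda$, plus types that occur in tensor powers of $\C^n$ of degree less than $\sum\lambda_a$.

By Frobenius reciprocity, every $K$-type of $\pi$ has a vector on which $SO(2)^r\times\{\pm1\}^{n_1}$ acts with weights at least $k_1,\dots,k_r$ and by the sign character on each of the last $n_1$ factors. Tensors of degree less than $\sum\lambda_a$ have no such vector. So those types map to zero. The traceless part does not, since $W_{P_0}\ne0$.
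\end{proof}

\begin{lem}\label{lem:line}
Let $\pi$ be tempered, let $W\in\mathcal W(\pi,\psi)$ be $K$-finite, and let $\Phi\in\mathcal S_0$. If $\Re b_1=\Re b_2=\frac12$, then $Q(s)=Z^\circ(\mathbf s(s),W,\Phi,\chi)$ is a polynomial in $s$.
\end{lem}
\begin{proof}
The function $Q$ is entire by Theorem~\ref{thm:JLS}(i). By Lemmas~\ref{lem:all} and~\ref{lem:reduce} and Proposition~\ref{prop:input}(2), it has polynomial growth in a half-plane $\Re s\ge\sigma_0$. By Theorem~\ref{thm:JLS}(ii) and Stirling's formula, it is $O(e^{C|s|})$ for $0\le\Re s\le\sigma_0$.

The function $g\mapsto\widetilde W(Sg)$ is a $K$-finite element of $\mathcal W(\pi^\vee,\psi)$. Left translation by $S\in H$ changes the zeta integral only by a sign and by $\Phi(y)\mapsto\Phi(\pm y)$. So the same two bounds hold for
\[
 Q^\vee(s)=Z^\circ(\alpha s+1-b_1,\ \beta s+1-b_2,\ \widetilde W,\widehat\Phi,\chi^{-1}).
\]
By Theorem~\ref{thm:JLS}(iii), $Q(s)$ is a constant multiple of $Q^\vee(-s)$. Thus $Q$ has polynomial growth outside a vertical strip and is of exponential type inside it. The Phragm\'en--Lindel\"of principle gives polynomial growth on $\C$, and Liouville's theorem finishes the proof.
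\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already shown that $P^\circ\ne0$ and that $W$ is a $K$-finite element of $\mathcal W(\pi,\psi)$. Put $m=m_1+m_2$ and $(\alpha,\beta)=(1,2)$.

First let $\tau$ be purely imaginary, and let $\Re b_1=\Re b_2=\frac12$. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:input}(3),(4) give, as $s\to+\infty$,
\[
 Z(\mathbf s(s),W,\Phi,\chi)/\mathcal G(\mathbf s(s);\nu)\sim\frac{2^{m_2/2}}{P^\circ}\,(s/2\pi)^{m/2}P^\circ=2^{m_2/2}(s/2\pi)^{m/2}.
\]
By Lemma~\ref{lem:shift}, $\mathcal L/\mathcal G$ has the same asymptotics. So the polynomial $Q$ of Lemma~\ref{lem:line} tends to $1$, and hence equals $1$. Taking $s=0$ shows that $Z^\circ=1$ on $(\frac12+\ii\R)^2$. Since $Z^\circ$ is entire, it is $1$ everywhere.

For general $\tau$, the zeta integral equals $I_R$ with $R$ independent of $\tau$. The quotient $I_R/\mathcal L$ is holomorphic in $(s_1,s_2,\tau)$ on the convex region of Proposition~\ref{prop:input}(1). It equals $1$ when $\tau$ is purely imaginary and $\Re s_1,\Re s_2$ are large. So it equals $1$ on the whole region.
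\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Lemmas~\ref{lem:all} and~\ref{lem:reduce}, each integral is some $I_R$. Keep the kernel and $\Phi$ fixed, vary $\tau$, and let $m$ bound the degree of $R$.

For imaginary $\tau$, the polynomials in Lemma~\ref{lem:line} have degree at most $m$, by Lemma~\ref{lem:shift} and Proposition~\ref{prop:input}(3). So $(\alpha\partial_{s_1}+\beta\partial_{s_2})^{m+1}$ annihilates $I_R/\mathcal L$. By continuation, this holds for all $\tau$. Taking two independent directions $(\alpha,\beta)$ shows that $I_R/\mathcal L$ is a polynomial in $(s_1,s_2)$.

Next translate $W$ and $\Phi$ simultaneously by a positive scalar in $\GL(V_o)$ or $\GL(V_e)$, and differentiate at the identity. This expresses $(s_1-\theta)Z$ and $(s_2-s_1+\theta)Z$ as sums of integrals of the same kind. So the quotients span an ideal of $\C[s_1,s_2]$. It contains $1$ by Theorem~\ref{thm:main}.
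\end{proof}

\section{Analytic estimates and the normalization constant}\label{sec:an}
We prove Proposition~\ref{prop:input}. Use the logarithmic coordinates $\mathbf x=(\log a^{(k)}_j)$, and put $\mathbf v=(n+k-2j+1)_{j\le k\le n}$. Translation by $t\mathbf v$ multiplies every entry by $e^t$. It multiplies the product of powers in \eqref{eq:I} by $e^{2tz}$, where
\begin{equation}\label{eq:z}
 z=\frac c2\Bigl(ns_1+Ns_2+n\sum_a\nu_a\Bigr).
\end{equation}

\subsection{Evaluation of the integral with $R=1$}
The identity $I_1=\mathcal G$ is Stade's theorem \cite[Theorem~3.3]{Stade}; see \cite{OSZ} for its Givental form. Identity \eqref{eq:Baxter} below is the eigenvalue equation of the Baxter operator \cite{GLO}. We include short proofs in order to fix the constants.

In this subsection all integrals use the measures $dt/t$, and $\pi_t$ denotes the product of the coordinates of $t$. Put $\mathcal U_1(y)=y^{\nu_1}$ and
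\[
 \mathcal U_{k+1}(y)=\int_{\R_{>0}^k}\mathcal U_k(t)(\pi_y/\pi_t)^{\nu_{k+1}}e^{-\sum_{j\le k}(y_j/t_j+t_j/y_{j+1})}.
\]

\begin{lem}\label{lem:scalar}
When the arguments of the gamma functions have positive real parts, the following integrals converge absolutely, also when $\mathcal U_k$ is expanded, and
\begin{align}
 \int\mathcal U_k(t)(\pi_t/\pi_y)^\gamma e^{-\sum_{j\le k}t_j/y_j-\sum_{j<k}y_j/t_{j+1}}&=\mathcal U_k(y)\prod_{j\le k}\Gamma(\gamma+\nu_j),\label{eq:Baxter}\\
 \int\mathcal U_n(y)e^{-y_n}\prod_{j\text{ odd}}y_j^{s_1}\prod_{j\text{ even}}y_j^{s_2-s_1}&=\prod_j\Gamma(s_1+\nu_j)\prod_{i<j}\Gamma(s_2+\nu_i+\nu_j).\label{eq:Stade}
\end{align}
\end{lem}
\begin{proof}
For real parameters the integrands are positive and Tonelli's theorem applies. This gives absolute convergence in general. Both formulas are clear in rank one, and we use induction.

In \eqref{eq:Baxter}, expand $\mathcal U_k(t)$ as an integral of $\mathcal U_{k-1}(r)$. The variable $t_j$ then occurs through $t_j^\eta e^{-f_jt_j-g_j/t_j}$, where
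\[
 \eta=\gamma+\nu_k,\qquad f_j=y_j^{-1}+r_j^{-1},\quad g_{j+1}=y_j+r_j\quad(j<k),\qquad f_k=y_k^{-1},\quad g_1=0 .
\]
Integrate over $t_1$, and substitute $t_{j+1}=g_{j+1}/(f_{j+1}r'_j)$ for $j<k$. Since $g_2\cdots g_k/(f_1\cdots f_k)=\pi_y\pi_r$, the integrand becomes
\[
 \Gamma(\eta)\,\mathcal U_{k-1}(r)(\pi_r/\pi_{r'})^\gamma(\pi_y/\pi_{r'})^{\nu_k}\exp\Bigl(-\sum_{j<k}\bigl(g_{j+1}/r'_j+f_{j+1}r'_j\bigr)\Bigr).
\]
The integral over $r$ is \eqref{eq:Baxter} in rank $k-1$. The remaining integral over $r'$ defines $\mathcal U_k(y)$.

In \eqref{eq:Stade}, expand $\mathcal U_n(y)$ as an integral of $\mathcal U_{n-1}(t)$, and put $t_n=1$. Integration over $y_1$ gives $\Gamma(s_1+\nu_n)t_1^{s_1+\nu_n}$. Substitute $y_{j+1}=t_jt_{j+1}/y'_j$ for $j<n$. Every $t_j$ now has exponent $s_2+\nu_n$, and the exponential is $e^{-y'_{n-1}}$ times the one in \eqref{eq:Baxter}. Apply \eqref{eq:Baxter} with $\gamma=s_2+\nu_n$. This gives $\prod_{j<n}\Gamma(s_2+\nu_j+\nu_n)$ times the integral \eqref{eq:Stade} in rank $n-1$.
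\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:input}(1)]
In $I_1$, translate along $\mathbf v$ to remove the coefficient $c\pi$ of $\mathcal V$, and take the $(a^{(k)}_j)^2$ as variables. The result is $c^{n+N}(c\pi)^{-z}$ times \eqref{eq:Stade}, with all parameters multiplied by $c/2$. This is $\mathcal G$.

For general $R$, we have $|R|e^{-c\pi\mathcal V}\le Ce^{-c\pi\mathcal V/2}$, and another translation restores the coefficient of $\mathcal V$. This gives absolute convergence, locally uniformly in the parameters, and hence holomorphy.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:input}(2)}
We may assume that $R$ is homogeneous of degree $m$. Write $\mathbf x=\mathbf y+t\mathbf v$ with $a^{(n)}_n(\mathbf y)=1$, and let $\omega$ be the product of powers in \eqref{eq:I}. Integration over $t$ gives
\[
 I_R=\frac{\Gamma(z+m/2)}{2(c\pi)^{z+m/2}}\int R(\mathbf y)\,\omega(\mathbf y)\,\mathcal V(\mathbf y)^{-z-m/2}\,d\mathbf y .
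\]
We have $|R|\le C\mathcal V^{m/2}$. Comparing with the same formula for $R=1$ and real parameters, we obtain
\[
 \left|\frac{I_R}{\mathcal L}\right|\le C\left|\frac{\Gamma(z+m/2)}{\mathcal L(s_1,s_2)}\right|\cdot\frac{\mathcal G(\Re s_1,\Re s_2;\Re\nu)}{\Gamma(\Re z)} .
\]
Put $(s_1,s_2)=\mathbf s(s)$. By Lemma~\ref{lem:shift}, both $\mathcal L$ and $\mathcal G$ consist of $n$ gamma functions in which $s$ has coefficient $c\alpha/2$ and $N$ in which it has coefficient $c\beta/2$. By \eqref{eq:z}, these coefficients add up to the coefficient of $s$ in $z$. So the terms $s\log s$ in Stirling's formula cancel in both fractions.

It follows that there are $B>0$ and $\rho'\ge0$ such that, uniformly for $\Re s\ge\sigma_0$, the first fraction is $O(B^{\Re s}|s|^{\rho'})$ and the second is $O(B^{-\Re s}(\Re s)^{\rho'})$. The constant $B$ is the same in both, because it depends only on the coefficients of $s$. This proves (2).\qed

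\subsection{Proof of Proposition~\ref{prop:input}(3)}
Put
\[
 \mathcal E=\tfrac12\mathcal V-\alpha\sum_{j\text{ odd}}\log a^{(n)}_j-(\beta-\alpha)\sum_{j\text{ even}}\log a^{(n)}_j .
\]
The logarithms of the entries are linear forms in $\mathbf x$ whose only common zero is the origin. So $\mathcal E$ is strictly convex. By part (1) and a translation along $\mathbf v$, the function $e^{-c\mathcal E}$ is integrable. A convex function with this property satisfies $\mathcal E\ge C'\|\mathbf x\|-C''$ with $C'>0$. Hence $\mathcal E$ has a unique minimum $\mathbf a_*$.

For real $s$, translate by $\frac12\log(s/2\pi)\mathbf v$. Writing $R_j$ for the homogeneous parts of $R$, we get
\[
 \frac{I_R(\mathbf s(s))}{I_1(\mathbf s(s))}=\sum_{j\le m}\Bigl(\frac s{2\pi}\Bigr)^{j/2}\,\frac{\int R_j\,e^\ell e^{-cs\mathcal E}d\mathbf x}{\int e^\ell e^{-cs\mathcal E}d\mathbf x},
\]
where $\ell$ is a complex linear form independent of $s$. As $s\to+\infty$, the probability measure proportional to $e^{-cs\mathcal E}d\mathbf x$ concentrates at $\mathbf a_*$. By the linear lower bound on $\mathcal E$, the mean of a continuous function of at most exponential growth tends to its value at $\mathbf a_*$. Apply this to $R_je^\ell$ and to $e^\ell$, which does not vanish. The $j$-th fraction tends to $R_j(\mathbf a_*)$, which proves (3).\qed

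\subsection{The minimum and the base point}\label{ss:min}
We prove part (4). The matrices $L_k$, their triangular form and the determinant calculation follow \cite[Section~6]{LS}.

Let $(\alpha,\beta)=(1,2)$, and evaluate everything at $\mathbf a_*$. With $D$ and $E$ equal to zero for indices out of range, the equations $d\mathcal E=0$ are
\begin{align}
 (D^{(k)}_j)^2-(E^{(k)}_j)^2&=(D^{(k-1)}_j)^2-(E^{(k-1)}_{j-1})^2&&(j\le k<n),\label{eq:crit1}\\
 (D^{(n-1)}_j)^2-(E^{(n-1)}_{j-1})^2&=1-[j=n](a^{(n)}_n)^2&&(j\le n).\label{eq:crit2}
\end{align}
Let $\mathcal B_k$ be the real matrix obtained from $C_k$ by replacing $\ii D$ with $D$, so that $C_k=\ii\,\Theta_{k+1}\mathcal B_k\Theta_k^{-1}$. Put
\[
 \mathcal B_k^\dagger=S_k\mathcal B_k^tS_{k+1},\qquad L_1=0,\qquad L_{k+1}=\mathcal B_k\mathcal B_k^\dagger,\qquad L=L_n,\qquad \mathcal Y_k=\mathcal B_{n-1}\cdots\mathcal B_k ,
\]
with $\mathcal Y_n=1_n$. The matrix $L$ is tridiagonal. Its diagonal is given by \eqref{eq:crit2}, and
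\[
 L_{j+1,j}=-L_{j,j+1}=D^{(n-1)}_jE^{(n-1)}_j>0 .
\]
Equation \eqref{eq:crit1} and the identity $D^{(k)}_{j+1}E^{(k)}_j=D^{(k-1)}_jE^{(k-1)}_j$ say that $\mathcal B_k^\dagger\mathcal B_k=L_k$. Consequently
\begin{equation}\label{eq:LY}
 L\mathcal Y_k=\mathcal Y_kL_k,\qquad L^{n-k}=\mathcal Y_kS_k\mathcal Y_k^tS,\qquad L^n=0 .
\end{equation}
Since $L$ has trace zero, \eqref{eq:crit2} gives $a^{(n)}_n=\sqrt n$ and $L+L^t=2(1_n-ne_ne_n^t)$.

The column spaces of the $\mathcal Y_k$ form a complete $L$-stable flag. Choose an orthogonal matrix $U'$ whose first $k$ columns span the $k$-th space. Then $U'^tLU'$ is strictly upper triangular. The formula for $L+L^t$ gives $(U'_{np})^2=1/n$. Choosing the signs so that $U'_{np}=n^{-1/2}$, we obtain $U'^tLU'=-2T$.

The row vector $e_n^tL^a$ is supported on the positions from $n-a$ to $n$, and is positive at $n-a$. On the other hand,
\[
 (e_n^tL^aU')_p=n^{-1/2}(-2)^a\binom{p-1}a .
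\]
By induction on $a$, the row $n-a$ of $U'$ is a polynomial in $p$ of degree $a$, with leading coefficient of sign $(-1)^a$. The rows are orthonormal, so $U'=U$. Therefore
\[
 \Xi(C)=C_{n-1}C_{n-1}^t=-\Theta_nL\Theta_n^{-1}=2MTM^{-1}.
\]
In particular, this matrix is symmetric.

Write $\mathcal Y_k=U_{[k]}J_k$, where $U_{[k]}$ consists of the first $k$ columns of $U$. By \eqref{eq:LY}, the product of the nonzero eigenvalues of $L^{n-k}(L^{n-k})^t$ is $\det(\mathcal Y_k^t\mathcal Y_k)^2=(\det J_k)^4$. The matrix $T^{n-k}$ is zero outside its upper right $k\times k$ block, which is unitriangular. So this product is also $2^{2k(n-k)}$.

The minor of $\mathcal Y_k$ on the last $k$ rows is a product of $E$'s, and so is positive. The same minor of $U_{[k]}$ is a positive multiple of a Vandermonde determinant, since the sign from reversing the rows cancels the signs of the leading coefficients. Hence $\det J_k=2^{k(n-k)/2}$. Finally,
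\[
 Y_k(C)=\ii^{\,n-k}\,\Theta_nU_{[k]}J_k\Theta_k^{-1},\qquad \det\bigl(\ii^{\,n-k}J_k\Theta_k^{-1}\bigr)=\gamma_k .
\]
So $Y_k(C)$ and $Y_k^\circ$ have the same maximal minors. For $k=n$ this says that $\det Y_n^\circ=1$. This completes the proof of Proposition~\ref{prop:input}.\qed

\end{document}
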